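\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\M{\mathcal M}
\def\oM{\overline{\mathcal M}}
\def\oH{\overline{\mathcal H}}
\def\ns{\mathcal M_g^{ns}}
\def\bbC{\mathbb C}
\def\bbE{\mathbb E}
\def\codim{\operatorname{codim}}
\def\Sym{\operatorname{Sym}}

\begin{document}

\title{Complete families of stable curves without separating nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an additive error of $2$, the largest dimension of a complete family of stable complex curves of genus $g$ without separating nodes: it lies between $2g-4$ and $2g-2$. More generally, every subvariety of $\oM_g$ of codimension $c\le g-2$ contains a curve with $g-c$ tails, and this is again optimal up to $2$. For families whose general member is a smooth hyperelliptic curve we find the exact maximum, which is $g$. The proofs use holomorphic differentials with fixed periods and meromorphic differentials with prescribed residues.
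\end{abstract}

\section{Introduction}

A family of algebraic curves with many moduli has to degenerate. Following an idea of Arbarello \cite{arb}, Diaz \cite{diaz} made this precise: a complete subvariety of $\M_g$ has dimension at most $g-2$. Looijenga \cite{loo} explained the bound by the vanishing of the tautological ring above degree $g-2$. Grushevsky and Krichever \cite{gk} derived it from Whitham theory, using differentials whose periods and residues are held fixed. The known complete families come from Kodaira's covering construction and have dimension of order $\log g$ (see \cite{zaal,stewart}), so even the order of growth of the true maximum is unknown.

One can also ask \emph{how} a large family has to degenerate. The boundary of $\oM_g$ has two halves: the divisor $\Delta_0$ of curves with a non-separating node, and the divisor
$$
 \Delta_+:=\Delta_1\cup\dots\cup\Delta_{\lfloor g/2\rfloor}
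$$
of curves with a separating node. Removing the first gives the space $\M_g^{ct}$ of curves of compact type, which is discussed in \cite{gk} alongside $\M_g$. Keel and Sadun \cite{ks} proved that its complete subvarieties have dimension at most $2g-4$ for $g\ge3$. Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{gmst} showed that the maximum is $\lfloor 3g/2\rfloor-2$ for $g\le23$.

This paper is about the other half. Let
$$
 \ns:=\oM_g\setminus\Delta_+ .
$$
We know of no earlier bound of Diaz type for this space. The theorem of Graber and Vakil \cite{gv} bounds complete families in terms of the number of rational components. It gives nothing here, because $\ns$ contains zero-dimensional strata of $\oM_g$.

Our main result (Theorem \ref{main}) is that
\begin{equation}\label{mainineq}
 2g-4\ \le\ \max\{\dim Z : Z\subset\ns\ \text{complete}\}\ \le\ 2g-2 .
\end{equation}
Thus for $\ns$ the question of Diaz can be answered in every genus up to a bounded error. The upper bound is the first case of Theorem \ref{tails}: every subvariety of $\oM_{g,n}$ of codimension $c\le g-2$ contains a curve from which $g-c$ tails of positive genus have split off. That count is also optimal up to $2$.

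The families of dimension $2g-4$ consist of singular curves. In Theorem \ref{hyp} we construct a complete subvariety of $\ns$ of dimension $g$ whose general member is smooth. The curves are hyperelliptic, and we prove that $g$ is the exact maximum for such families.

We do not improve either of the known bounds for $\M_g$ itself, and we do not close the gap in (\ref{mainineq}) for $g\ge3$. Remark \ref{charp} explains how the two problems are related.

The upper bound rests on the class $\lambda_g\lambda_{g-1}$, which Faber \cite{faber} used because it vanishes on the boundary. We use two other properties of it: it is supported on $\Delta_+$, and it is positive on large families of smooth curves. The positivity is proved at a single point, by multiplying holomorphic differentials. Arguments of this kind go back to Colombo and Pirola \cite{cp}, and the Chern forms of the Hodge bundle were applied to complete subvarieties in \cite{ks}. For hyperelliptic curves we follow the plan of \cite{gk} more closely. We pass a locus defined by a differential with fixed residues through a point of the family, and show that the intersection is finite.

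We work over $\bbC$, with rational Chow groups. Subvarieties are closed and irreducible, and $g\ge2$ whenever there are no marked points.

\section{Holomorphic differentials with fixed periods}

Let $S$ be a complex manifold carrying a family of smooth curves of genus $g$, and let $\bbE$ be its Hodge bundle. We denote by $c_r$ the Chern forms of the Hodge metric on $\bbE$; they represent the classes $\lambda_r$.

Choose locally a symplectic basis of cycles. Let $\tau$ be the period matrix, and put
$$
 Y:=\operatorname{Im}\tau,\qquad \theta:=\tfrac12\,Y^{-1/2}\,d\tau\,Y^{-1/2}.
$$
Thus $\theta$ is a symmetric matrix of $(1,0)$-forms. In the basis of normalized differentials the Hodge metric is a constant multiple of $Y$. Its curvature $\bar\partial(Y^{-1}\partial Y)$ is conjugate to the transpose of the matrix $\bigl(\sum_j\theta_{kj}\wedge\bar\theta_{lj}\bigr)_{k,l}$. Therefore
\begin{equation}\label{minors}
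 c_r=\sum_{|I|=r}\det\Bigl(\frac{i}{2\pi}\sum_j\theta_{kj}\wedge\bar\theta_{lj}\Bigr)_{k,l\in I}.
\end{equation}

Fix $s\in S$, with fiber $C$. Applying $Y^{-1/2}$ to the normalized differentials gives a basis $\omega_1,\dots,\omega_g$ of $E:=H^0(C,K)$. By the classical variational formula for periods, $\theta_{kj}$ is, up to a universal non-zero constant, the image of $\omega_k\omega_j$ under the dual Kodaira--Spencer map
\begin{equation}\label{ks}
 H^0(C,K^2)\longrightarrow T_s^*S .
\end{equation}

\begin{df}
For $u=\sum u_j\omega_j\in E$ we set
$$
 \theta_k(u):=\sum_j\theta_{kj}u_j,\qquad
 \beta_u:=\frac{i}{2\pi}\sum_k\theta_k(u)\wedge\overline{\theta_k(u)} .
$$
\end{df}

The form $\beta_u$ is semipositive, and the covectors $\theta_k(u)$ span the image of $uE$ under (\ref{ks}). The kernel of $\beta_u$ consists of the directions in which $u$ can be deformed, to first order, with all its periods fixed.

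The Chern forms are averages of powers of these forms. The following is a version of the standard computation showing that a curvature matrix of the above shape has non-negative Chern forms; compare \cite{li}.

\begin{lem}\label{gauss}
Let $d\mu$ be the standard Gaussian probability measure on $E=\bbC^g$. Then at the point $s$ we have
$$
 c_r=\frac1{r!}\int_E\beta_u^r\,d\mu(u).
$$
\end{lem}

\begin{proof}
We have
$$
 \frac{\beta_u^r}{r!}=\sum_{|I|=r}\ \bigwedge_{k\in I}\frac i{2\pi}\,\theta_k(u)\wedge\overline{\theta_k(u)} .
$$
The Gaussian moments are given by Wick's formula
$$
 \int\prod_{k\in I}u_{j_k}\bar u_{j'_k}\,d\mu=\sum_{\sigma}\prod_{k\in I}\delta_{j_k,\,j'_{\sigma(k)}},
$$
where $\sigma$ runs over the permutations of $I$. Hence
$$
 \int\bigwedge_{k\in I}\theta_k(u)\wedge\overline{\theta_k(u)}\,d\mu
 =\sum_\sigma\sum_{(j_k)}\bigwedge_{k\in I}\theta_{k,j_k}\wedge\bar\theta_{k,j_{\sigma^{-1}(k)}}
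 =\sum_\sigma\operatorname{sgn}\sigma\bigwedge_{k\in I}\sum_j\theta_{kj}\wedge\bar\theta_{\sigma(k)j}.
$$
In the last step we reordered the barred one-forms. Summing over $I$ gives (\ref{minors}).
\end{proof}

We shall fix the periods of two differentials at once. This imposes at most $2g-1$ conditions, since $uv$ lies in both $uE$ and $vE$. The next lemma says that these conditions can be made independent on any subvariety of codimension at most $g-2$.

\begin{lem}\label{pencil}
Let $C$ be a smooth non-hyperelliptic curve, and let $N\subset H^0(C,K^2)$ be a subspace of dimension at most $g-2$. Then there exist $u,v\in E$ such that
$$
 \dim(uE+vE)=2g-1\qquad\text{and}\qquad (uE+vE)\cap N=0 .
$$
\end{lem}

\begin{proof}
Let $F$ be the sum of $g-2$ general points of $C$. General points impose independent conditions on a space of sections until that space is exhausted. Hence $N\cap H^0(K^2(-F))=0$ and $h^0(K(-F))=2$. Let $u,v$ be a basis of $H^0(K(-F))$. Then $uE+vE\subset H^0(K^2(-F))$, which proves the second assertion.

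By the general position theorem for the canonical curve \cite[Ch.~III, \S1]{acgh}, the pencil $|K(-F)|$ has no base points. If $u\varphi=v\chi$ with $\varphi,\chi\in E$, the function $\varphi/v=\chi/u$ therefore has polar divisor at most $F$. By Riemann--Roch $h^0(\mathcal O(F))=1$, so this function is constant. Thus $uE\cap vE=\bbC\,uv$, which proves the first assertion.
\end{proof}

\section{The class $\lambda_g\lambda_{g-1}$, and separating nodes}

We use two known theorems.
\begin{itemize}
\item[(A)] The class $\lambda_{g-1}$ vanishes in the rational Chow ring of $\M_g$. Indeed, it is a polynomial in the $\kappa$ classes \cite{mum83}, and such polynomials vanish in degrees above $g-2$ \cite{loo}.
\item[(B)] Let $\bar S$ be a smooth projective variety carrying a family of stable curves, smooth over the complement $S$ of a normal crossing divisor. Then any monomial of top degree in the forms $c_r$ is integrable over $S$, and its integral is the corresponding Chern number of $\bbE$ on $\bar S$. See \cite{mum77} and \cite[\S5]{kol}.
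\end{itemize}

\begin{prop}\label{pos}
Let $Z\subset\oM_g$ be a subvariety of dimension $d\ge2g-1$ whose general point is a smooth non-hyperelliptic curve. Then
$$
 \int_Z\lambda_g\lambda_{g-1}\lambda_1^{\,d-2g+1}>0 .
$$
\end{prop}

\begin{proof}
Choose $\bar S$ as in (B), mapping generically finitely onto $Z$. By (B) and Lemma \ref{gauss}, the number in question is a positive multiple of the integral over $S$ of the form
\begin{equation}\label{integrand}
 \iint \beta_u^g\wedge\beta_v^{g-1}\wedge c_1^{\,d-2g+1}\,d\mu(u)\,d\mu(v).
\end{equation}
A product of $d$ semipositive $(1,1)$-forms is non-negative. It is therefore enough to find one point $s\in S$ and one pair $u,v$ for which the integrand of (\ref{integrand}) is positive.

Let $s$ be general. By generic smoothness the map (\ref{ks}) is surjective, so its kernel $N$ has dimension $3g-3-d\le g-2$. By the Torelli theorem the period map of $S$ is generically finite. It is thus an immersion at $s$, and $c_1$ is positive definite there.

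Take $u,v$ as in Lemma \ref{pencil}. We can complete the basis $u\omega_1,\dots,u\omega_g$ of $uE$ to a basis of $uE+vE$ by elements $v\omega_k$, $k\in I$, where $|I|=g-1$. Since this space meets $N$ trivially, the $2g-1$ covectors
$$
 \theta_1(u),\dots,\theta_g(u),\qquad \theta_k(v)\quad(k\in I)
$$
are linearly independent. Now $\beta_u^g\wedge\beta_v^{g-1}$ is a sum, with positive coefficients, of products of forms $i\,\xi\wedge\bar\xi$. The covectors just listed give a non-zero term of this sum, and the product of that term with $c_1^{\,d-2g+1}$ is positive.
\end{proof}

\begin{prop}\label{interior}
A subvariety $Z\subset\oM_g$ of codimension at most $g-2$ which meets $\M_g$ also meets $\Delta_+$.
\end{prop}

\begin{proof}
We have $\dim Z\ge2g-1$. If the general curve of $Z$ is hyperelliptic, then $Z$ is the closure of the whole hyperelliptic locus, which meets $\Delta_1$. Otherwise Proposition \ref{pos} applies.

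By (A) we can write $\lambda_{g-1}\cap[\oM_g]=A_0+A_+$, with cycles $A_0$ and $A_+$ supported on $\Delta_0$ and $\Delta_+$ respectively. With rational coefficients, $A_0$ is pushed forward from $\oM_{g-1,2}$. On that space the residue at the node is a surjection from $\bbE$ to the trivial line bundle, and so $\lambda_g\cap A_0=0$. Thus $\lambda_g\lambda_{g-1}$ is represented by a cycle on $\Delta_+$. If $Z$ were disjoint from $\Delta_+$, the number in Proposition \ref{pos} would be zero.
\end{proof}

\section{Extension to the boundary}

A complete subvariety of $\ns$ may lie in $\Delta_0$, where $\lambda_g$ vanishes. To treat this case we normalize the curves, which requires marked points.

\begin{df}
A separating node divides a stable $n$-pointed curve $C$ into two connected subcurves. Such a subcurve is called a \emph{tail} if it carries no marked point; by stability it has positive arithmetic genus. We denote by $t(C)$ the largest number of tails of $C$ no two of which share an irreducible component. We also set
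$$
 t^*(C):=\begin{cases} t(C) & \text{if } n\ge2,\\ \max(t(C),1) & \text{if } n\le1.\end{cases}
$$
\end{df}

The second definition is adapted to gluing. If $C$ is obtained by identifying a marked point of $C'$ with a marked point of $C''$, then
\begin{equation}\label{glue}
 t(C)\ge t^*(C')+t^*(C'').
\end{equation}
Indeed, the tails of $C'$ and of $C''$ remain tails of $C$, and a curve whose only marked point is used in the gluing becomes a tail itself.

\begin{theo}\label{tails}
Every subvariety $Z\subset\oM_{g,n}$ of codimension $c$ contains a curve $C$ with $t^*(C)\ge g-c$. In particular, if $c\le g-2$, or if $c=g-1$ and $n\ge2$, then $Z$ contains a curve with $t(C)\ge g-c$.
\end{theo}

The proof is by induction, and uses the following observation on products.

\begin{lem}\label{product}
Suppose that Theorem \ref{tails} holds for each of the spaces $\oM_{g_i,n_i}$, $i=1,\dots,v$. Then every subvariety $W$ of codimension at most $c$ in their product contains a point $(C_1,\dots,C_v)$ with
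$$
 \sum t^*(C_i)\ge\sum g_i-c .
$$
\end{lem}

\begin{proof}
The image of $W$ in the first factor is a subvariety, of codimension $c_1$ say. It contains a curve $C_1$ with $t^*(C_1)\ge g_1-c_1$. By the theorem on the dimension of fibers, a component of the fiber of $W$ over $C_1$ has codimension at most $c-c_1$ in the product of the remaining factors. We conclude by induction on $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
We use induction on $3g-3+n$. There is nothing to prove if $c\ge g$, so we assume $c\le g-1$.

\emph{Case 1: $Z$ meets a boundary divisor $D$ other than $\Delta_0$.} Then $D$ is the image of a finite gluing map
$$
 \oM_{h,m+1}\times\oM_{g-h,n-m+1}\longrightarrow\oM_{g,n}.
$$
Since $D$ is $\mathbb Q$-Cartier, we have $\dim(Z\cap D)\ge\dim Z-1$. The preimage of $Z$ therefore has a component of codimension at most $c$ in the product. Lemma \ref{product} and (\ref{glue}) give a curve of $Z$ with $t\ge g-c$.

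\emph{Case 2: $Z\subset\Delta_0$.} The preimage of $Z$ in $\oM_{g-1,n+2}$ has a component of codimension $c-1$. By induction it contains a curve $C'$ with $t(C')=t^*(C')\ge g-c$. The tails of $C'$ remain tails when its last two marked points are identified.

\emph{Case 3: neither of the above holds.} Then $Z$ meets $\M_{g,n}$, and no curve of $Z$ has a separating node. We claim that $c=g-1$ and $n\le1$. The theorem then holds by the definition of $t^*$.

If $g=1$, then $c=0$ and $Z=\oM_{1,n}$. This space contains curves with a separating node unless $n=1$.

If $g\ge2$, let $Z_0$ be the image of $Z$ in $\oM_g$. It meets $\M_g$ and is disjoint from $\Delta_+$. By Proposition \ref{interior},
$$
 g-1\le\codim Z_0\le c\le g-1 .
$$
Hence $c=g-1$, and the general fiber of $Z\to Z_0$ has dimension $n$. The fiber of $\oM_{g,n}\to\oM_g$ over a smooth curve is irreducible of dimension $n$, so $Z$ contains such a fiber. If $n\ge2$, this fiber contains a curve on which two marked points have collided, and that curve has a separating node. Thus $n\le1$.
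\end{proof}

\begin{theo}\label{main}
Let $Z\subset\ns$ be a complete subvariety.
\begin{enumerate}
\item[(i)] We have $\dim Z\le2g-2$.
\item[(ii)] If the general curve of $Z$ is singular and has $v$ irreducible components, then $\dim Z\le2g-2-v$.
\item[(iii)] There exists such a $Z$ with $v=2$ and $\dim Z=2g-4$.
\end{enumerate}
\end{theo}

\begin{proof}
No curve of $Z$ has a tail. Theorem \ref{tails} therefore gives $\codim Z\ge g-1$, which is (i).

For (ii), let the general curve have $e\ge1$ nodes. Let its normalized components have genera $g_i$ and carry $n_i$ preimages of nodes. Since no node is separating, every $n_i$ is at least $2$. Put $c=\codim Z$. Then $Z$ is the image of a subvariety $W\subset\prod\oM_{g_i,n_i}$ of codimension $c-e$.

For every point $(C_1,\dots,C_v)$ of $W$ we have $t^*(C_i)=t(C_i)=0$, because a tail of $C_i$ would be a tail of the glued curve. Lemma \ref{product} now gives
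$$
 c\ge e+\sum g_i=g+v-1,
$$
which is (ii).

For (iii), let $Z$ be the image of the finite map
$$
 \oM_{0,g+1}\times\oM_{0,g+1}\longrightarrow\oM_g
$$
that identifies the $j$-th marked points of the two curves for every $j$. It is complete, of dimension $2g-4$. None of the $g+1$ new nodes is separating. Any other node lies on one of the two rational trees. Both parts into which it divides that tree carry marked points, so both are attached to the other tree, which is connected. Hence this node is not separating either.
\end{proof}

\begin{rem}
Theorem \ref{tails} for $n=0$ is optimal up to $2$ in every codimension. For $c\le2$ this is clear, since $t(C)\le g$ always. For $3\le c\le g$, glue a curve $C'\in\oM_{g-c+1,c}$ to a curve $P\in\oM_{0,c}$ along all the marked points. This gives a subvariety of codimension $c$ in $\oM_g$. As above, no node lying on $P$ is separating, so each tail either contains $P$ or is contained in $C'$. Therefore $t\le1+(g-c+1)=g-c+2$ on this subvariety.

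The theorem may be compared with the method of Eisenbud and Harris \cite{eh}, who degenerate the general curve to a rational curve with $g$ elliptic tails. A Brill--Noether divisor contains no such curve. Theorem \ref{tails} shows that each condition imposed on the curve costs at most one tail, provided that tails of higher genus are allowed.
\end{rem}

\section{Differentials with prescribed residues}

We now turn to families whose general member is smooth. Let $\oH_g\subset\oM_g$ be the closure of the hyperelliptic locus.

\begin{theo}\label{hyp}
The largest dimension of a complete subvariety of $\oH_g\cap\ns$ that meets $\M_g$ is equal to $g$.
\end{theo}

Put $n=2g+2$. For $S\subset\{1,\dots,n\}$ with $2\le|S|\le n-2$, let $D_S\subset\oM_{0,n}$ be the divisor of curves with a node separating the points labeled by $S$ from the others. Admissible double covers give a finite surjective map $\oM_{0,n}\to\oH_g$. Under this map the preimage of $\M_g$ is $\M_{0,n}$, and the preimage of $\Delta_+$ is the union of the $D_S$ with $|S|$ odd \cite[\S4]{ch}. We must therefore find the largest dimension of a subvariety of $\oM_{0,n}$ that meets $\M_{0,n}$ and meets no $D_S$ with $|S|$ odd.

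Let $\mathcal C\to\oM_{0,n}$ be the universal curve, $\omega$ its relative dualizing sheaf, and $X$ the sum of the marked sections. Both inequalities in the theorem come from the same parity argument.

\begin{df}
For a section $\sigma$ of a line bundle $L$ on $\mathcal C$, we denote by $\operatorname{Ev}(\sigma)\subset\M_{0,n}$ the locus of fibers on which $\sigma$ either vanishes identically or has only zeros of even order.
\end{df}

This locus is Zariski closed, since the squares form a closed cone in the space of binary forms of a given degree.

\begin{lem}\label{parity}
Suppose that $\sigma$ does not vanish at any node of any fiber of $\mathcal C$.
\begin{enumerate}
\item[(a)] If the closure of $\operatorname{Ev}(\sigma)$ meets $D_S$, then $L$ has even degree on the side of the corresponding node that carries the points of $S$.
\item[(b)] If the zero divisor of $\sigma$ on the fiber over $x\in\M_{0,n}$ consists of $k$ double zeros, then $\operatorname{Ev}(\sigma)$ is defined near $x$ by $k$ holomorphic equations.
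\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a holomorphic disc with center in $D_S$ and with all its other points in $\operatorname{Ev}(\sigma)$. Every component of the central fiber contains a node. Hence $\sigma$ has finitely many zeros on this fiber, all at smooth points. By the argument principle, the order of each of them is a sum of orders of zeros on a nearby fiber, and so is even. Thus $L$ has even degree on every component of the central fiber.

(b) Near each double zero, Weierstrass preparation writes $\sigma$ as a unit times a monic quadratic polynomial in a fiber coordinate. The equations are the $k$ discriminants.
\end{proof}

Let $R:=\{r\in\bbC^n:\sum r_i=0\}$. For $r\in R$, every stable curve of genus zero has a unique differential with at most simple poles at the marked points and residues $r_i$ there. These differentials form a section $\rho_r$ of $\omega(X)$. On a smooth fiber with finite marked points $x_1,\dots,x_n$ it is
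$$
 \rho_r=\sum_i\frac{r_i\,dz}{z-x_i}.
$$
By the residue theorem, the residue of $\rho_r$ at the node corresponding to $D_S$ is $\pm r_S$, where $r_S:=\sum_{i\in S}r_i$.

\begin{proof}[Proof of Theorem \ref{hyp}]
For a point $x\in\M_{0,n}$ we choose a coordinate $z$ in which all the $x_i$ are finite, and write $F(z)=\prod(z-x_i)$.

\emph{The upper bound.} Let $Z\subset\oM_{0,n}$ be a subvariety that contains a point $x\in\M_{0,n}$ and meets no $D_S$ with $|S|$ odd. For a polynomial $P$ of degree $g$, the differential $P^2dz/F$ is regular and non-zero at infinity. It equals $\rho_r$ with
$$
 r_i=P(x_i)^2/F'(x_i).
$$
The squares $P^2$ span the polynomials of degree at most $2g$, and these can take arbitrary values at any $|S|\le2g$ distinct points. So none of the sums $r_S$ vanishes for all $P$. We choose $P$ with distinct roots, different from the $x_i$, such that all the $r_S$ are non-zero. We now keep this $r$ fixed.

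The section $\rho_r$ vanishes at no node, and on the fiber over $x$ it has $g$ double zeros. By Lemma \ref{parity}(b), the intersection $Z\cap\operatorname{Ev}(\rho_r)$ has a component $W$ through $x$ with
$$
 \dim W\ge\dim Z-g .
$$
The degree of $\omega(X)$ on the side of a node carrying the points of $S$ is $|S|-1$. By Lemma \ref{parity}(a), the closure of $W$ can meet $D_S$ only if $|S|$ is odd. As this closure lies in $Z$, it meets no boundary divisor at all. So $W$ is a complete subvariety of the affine variety $\M_{0,n}$, and is a point. Thus $\dim Z\le g$.

\emph{The construction.} Identify $\Sym^2R$ with the space of symmetric $n\times n$ matrices $a=(a_{ij})$ whose rows sum to zero. Multiplication of the differentials $\rho_r$ assigns to each $a$ a section $\sigma_a$ of $\omega^2(2X)$. On a smooth fiber it is
$$
 \sigma_a=\sum_{i,j}\frac{a_{ij}\,dz^2}{(z-x_i)(z-x_j)} .
$$
Its double residue at the $i$-th marked point is $a_{ii}$. Its double residue at the node corresponding to $D_S$ is $a_S:=\sum_{i,j\in S}a_{ij}$.

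Let $V\subset\Sym^2R$ be the subspace where all $a_{ii}=0$. For $a\in V$ we regard $\sigma_a$ as a section of $\omega^2(X)$. These are the quadratic differentials that underlie the scattering equations \cite{chy}.

Write $\rho_{ij}$ for the differential with residues $1$ and $-1$ at $x_i$ and $x_j$. For distinct $i,j,k,l$ the product $\rho_{ij}\rho_{kl}$ comes from an element of $V$. Taking $i,k\in S$ and $j,l\notin S$ shows that each $a_S$ is a non-zero linear form on $V$.

Fix any $x\in\M_{0,n}$. The sections of $\omega^2(X)$ on the fiber over $x$ form the space
$$
 Q_x=\{Q(z)\,dz^2/F(z):\deg Q\le2g-2\},
$$
of dimension $n-3$. The restriction $V\to Q_x$ is surjective. Indeed, the $n-3$ products $\rho_{12}\rho_{3i}$, $4\le i\le n$, are independent, because only the $i$-th of them has a pole at $x_i$.

Let $\mathcal K\subset V$ be the preimage of the cone $\{P^2dz^2/F:\deg P\le g-1\}$. This cone is irreducible and spans $Q_x$. Hence $\mathcal K$ is irreducible and spans $V$, and no $a_S$ vanishes identically on it. A general $a\in\mathcal K$ therefore has all $a_S\ne0$, and the corresponding $P$ has $g-1$ distinct roots. We fix such an $a$.

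The section $\sigma_a$ vanishes at no node, and on the fiber over $x$ it has $g-1$ double zeros. By Lemma \ref{parity}(b), the locus $\operatorname{Ev}(\sigma_a)$ has a component through $x$ of dimension at least
$$
 (2g-1)-(g-1)=g .
$$
Let $Z$ be its closure in $\oM_{0,n}$. The degree of $\omega^2(X)$ on the side of a node carrying the points of $S$ is $|S|-2$. By Lemma \ref{parity}(a), $Z$ meets no $D_S$ with $|S|$ odd. Its image in $\oH_g$ is the required subvariety, and by the first part it has dimension exactly $g$.
\end{proof}

\begin{rem}
Since $x$ was arbitrary, every smooth hyperelliptic curve lies on a complete $g$-dimensional subvariety of $\ns$. For $g=2$ the upper bound in (\ref{mainineq}) is therefore attained, and for $g=3$ the lower bound improves to $3$.
\end{rem}

\begin{rem}\label{charp}
Larger generically smooth families would have consequences for $\M_g$ itself. Suppose that $Z\subset\ns$ is complete, of dimension $g+k$, with $\int_Z\lambda_g\lambda_1^k\ne0$, and reduce it modulo a large prime $p$. The locus of stable curves of $p$-rank zero has pure codimension $g$, consists of curves of compact type, and supports a non-zero multiple of $\lambda_g$ \cite{fvdg}. It must then meet the reduction of $Z$ in dimension at least $k$. A curve of compact type without separating nodes is smooth, so $\M_g$ would contain a complete subvariety of dimension at least $k$ in characteristic $p$.
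\end{rem}

\end{document}
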